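\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{\textbf{Witt vectors and uniform bounds in the\\
easier Waring problem for commutative rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V(k)$ be the least $s$ such that, in every commutative ring, every
signed sum of $k$th powers is a signed sum of at most $s$ of them. We prove
that $V(k)$ is finite if and only if $k$ is prime. For composite $k$ the
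polynomial $x_1^k+\cdots+x_n^k$ has no shorter signed representation over
$\Z$. Chinburg had shown that $V(k)$ is infinite for $k=4,8,16,\ldots$.
For each exponent we determine the finite list of residue fields responsible
for unbounded length. In a Noetherian ring the number of summands is at most
a power of the embedding dimension at these residue fields. For
$\Z[x_1,\ldots,x_n]$ it has order $n$ when $k$ is squarefree and composite,
and order $n^{p-1}$ when $k=p^2$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In any commutative ring a signed sum of squares has the form $x^2+2y$. The
identity $2y=(y+1)^2-y^2-1$ then shortens it to four terms, however long it
was at first. We determine the exponents for which such a shortening is
always possible.

All rings are commutative with identity, and $k\ge2$. Let $J_k(R)$ be the
set of sums $\pm y_1^k\pm\cdots\pm y_s^k$ with $y_i\in R$. The
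\emph{length} of an element is the least possible $s$. Write $v_k(R)$ for
the supremum of the lengths in $J_k(R)$, and put
\[
 V(k)=\sup_R v_k(R),\qquad R_n=\Z[x_1,\ldots,x_n].
\]
The classical easier Waring problem asks for $v_k(\Z)$.

\begin{theorem}\label{thm:main}
The constant $V(k)$ is finite if and only if $k$ is prime. If $k$ is
composite, then $x_1^k+\cdots+x_n^k$ has length exactly $n$ in $R_n$ for
every $n$. If $k$ is prime, then
\[
 V(k)\ll k^2\log k\,\log\log(3k).
\]
One has $V(3)\le20$.
\end{theorem}

The study of these constants goes back to Joly \cite{Joly}, to Chinburg and
Henriksen \cite{CH}, and to Chinburg \cite{Ch79}. It was known that
$v_k(R_n)$ is finite for all $k$ and $n$, and that $V(k)$ is finite for
almost all primes $k$; see \cite{Ch79} and the account in \cite{Ch11}. In
\cite{Ch11} Chinburg proved that $V(2^a)=\infty$ for $a\ge2$, a result
announced in \cite{Ch79}. We know of no earlier example with $k$ not a power
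of two. Vaserstein \cite{Va1,Va2} gave bounds for algebras over fields and
for further classes of rings. Our treatment of the primes not dividing $k$
may overlap with his, and we claim no priority for finiteness at those primes.

The length becomes unbounded only at certain small residue fields. For a
prime $p$ we always write
\[
 k=p^am,\qquad p\nmid m.
\]
Let $F$ be a finite field of characteristic $p$, and let $E$ be the subfield
generated by its $m$th powers. Put
\[
 r(F)=\begin{cases}[E:\F_p],&m>1,\\ [F:\F_p]+1,&m=1.\end{cases}
\]
Call $F$ \emph{singular for $k$} if $r(F)\le a$. A maximal ideal is singular
if its residue field is finite and singular. When $|F|>m^2$ there are more
than $|F|^{1/2}-1$ nonzero $m$th powers, so that $E=F$. Hence a singular
field has at most $k^2$ elements. A prime exponent has no singular fields.
For composite $k$, the field $\F_p$ is singular whenever $p\mid k$.

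\begin{theorem}\label{thm:criterion}
There is a constant $C(k)$ such that $v_k(R)\le C(k)$ for every ring $R$
with no singular maximal ideal. Conversely, if $F$ is singular for $k$, then
$v_k$ is unbounded on the finite local rings with residue field $F$.
\end{theorem}

For a Noetherian ring let $d_k(R)$ be the largest value of
$\dim_{R/\fm}\fm/(\fm^2+pR)$ at a singular maximal ideal $\fm$, where $p$ is
the residue characteristic. Put $d_k(R)=0$ if there is no such ideal.

\begin{theorem}\label{thm:growth}
For every $k$ there is an exponent $\gamma$ such that
\[
 v_k(R)\ll_k(1+d_k(R))^{\gamma}
\]
for all Noetherian rings $R$. One may take $\gamma=1$ if $k$ is squarefree,
and $\gamma=p-1$ if $k=p^2$. In the other direction,
$v_{p^a}(R_n)\gg_{p,a}n^{(a-1)(p-1)}$. Consequently
\[
 v_k(R_n)\asymp_k n\quad(k\text{ squarefree and composite}),\qquad
 v_{p^2}(R_n)\asymp_p n^{p-1}.
\]
\end{theorem}

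Thus $v_k(R_n)$ grows at most polynomially in $n$ for each $k$, but no one
degree of growth serves for all $k$. The case $d_k(R)\le1$ gives a bound
depending only on $k$ for all Dedekind domains. For rings of $p$-adic
integers such a bound is due to Birch \cite{Birch} and Ramanujam \cite{Ram}.
Our proof gives no explicit value of $\gamma$ for general $k$, and the exact
order of $v_k(R_n)$ remains open for the other composite exponents.

Two tools come from Davidson's work on local Waring numbers \cite{Dav}. The
first is the passage from $k$th powers to Teichm\"uller vectors, with a
lifting step governed by a Moore determinant \cite[\S\S4.2, 4.6]{Dav}. The
second is the family of differentials $f^{p^j-1}df$, used in one variable in
\cite[\S5.9]{Dav}. We prove what we need of both.

In Section~\ref{sec:lower} we show that, in several variables, a difference
of two such differentials attaches a tensor of rank at most one to each
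power. This gives the lower bounds. Section~\ref{sec:witt} constructs ideals
whose Witt vectors have bounded length. Section~\ref{sec:uniform} uses them
to reduce an arbitrary ring to finite fields in a bounded number of steps.
The singular maximal ideals are treated in Section~\ref{sec:growth}.

\section{The obstruction at a singular residue field}\label{sec:lower}

Let $F$ be a finite field of characteristic $p$, and let $\cO_F$ be the
unramified extension of $\Z_p$ with residue field $F$. Write
$x=(x_1,\ldots,x_n)$. For $f\in\cO_F[x]$ with reduction $\bar f$, put
\[
 \omega_j(f)=\bar f^{\,mp^j-1}\,d\bar f\in\bigoplus_{i=1}^nF[x]\,dx_i
 \qquad(0\le j\le a).
\]
Give both $x_i$ and $dx_i$ degree one, and let $\omega_j^{(t)}(f)$ be the
part of degree $t$.

\begin{lemma}\label{lem:diff}
Let $\epsilon_i=\pm1$ and $f_i\in\cO_F[x]$. If the homogeneous part of
$\sum_i\epsilon_if_i^k$ of degree $tp^{a-j}$ is divisible by $p^{j+1}$, then
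$\sum_i\epsilon_i\omega_j^{(t)}(f_i)=0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the endomorphism of $\cO_F[x]$ which acts by Frobenius on
$\cO_F$ and sends $x_i$ to $x_i^p$. From $f^p\equiv\phi(f)\pmod p$ we obtain
$f^{mp^{h+1}}\equiv\phi(f^{mp^h})\pmod{p^{h+1}}$. Using this for
$j\le h<a$ gives
\[
 f^k\equiv\phi^{a-j}(f^{mp^j})\pmod{p^{j+1}}.
\]
The part of $\sum_i\epsilon_if_i^{mp^j}$ of degree $t$ is therefore divisible
by $p^{j+1}$. Differentiate it, divide by $mp^j$, and reduce modulo $p$.
\end{proof}

\subsection{Tensors of rank one}

\begin{proposition}\label{prop:rank}
Let $F$ be singular for $k$, and put
\[
 B=\cO_F[x]\big/\bigl((p^{a+1})+(x_1,\ldots,x_n)^{2p^a+1}\bigr).
\]
If $m>1$, then $\sum_{i\le n}(1+x_i)^k$ has length $n$ in $B$. If $m=1$,
then $\sum_{i\le n}x_i^k$ has length $n$ in $B$.
\end{proposition}

\begin{proof}
Write $r=r(F)\le a$. Suppose first that $m>1$, and put
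$\Omega(f)=\omega_0^{(2)}(f)-\omega_r^{(2)}(f)$. Regard this as a tensor,
with the coefficient forms in one factor and the $dx_i$ in the other.

Let $\bar f=c(1+\ell+\cdots)$, with $c\ne0$ and $\ell$ linear. Since
$c^m\in E$, we have $c^{mp^r}=c^m$. It follows that
\[
 \omega_0(f)-\omega_r(f)=(\bar f^{\,m}-\bar f^{\,mp^r})\,d\bar f/\bar f
 =mc^m\ell\,d\ell+(\text{terms of higher degree}).
\]
If instead $\bar f=\ell+\cdots$ has no constant term, then
$\Omega(f)=\ell\,d\ell$ for $m=2$, and $\Omega(f)=0$ for $m>2$. Thus
$\Omega(f)$ always has rank at most one. Lift a representation of
$\sum_i(1+x_i)^k$ by $s$ terms from $B$ to $\cO_F[x]$. Lemma~\ref{lem:diff}
gives
\[
 m\sum_{i=1}^nx_i\,dx_i=\sum_{i=1}^s\epsilon_i\Omega(f_i).
\]
The left side has rank $n$, so that $s\ge n$.

Now let $m=1$. Then $r\ge2$, and $c^{p^r}=c^p$ for all $c\in F$. Put
$\Omega(f)=\omega_1^{(p)}(f)-\omega_r^{(p)}(f)$. If $\bar f(0)\ne0$, every
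term of $(\bar f^{\,p}-\bar f^{\,p^r})\,d\bar f/\bar f$ has degree at least
$p+1$, and $\Omega(f)=0$. If $\bar f=\ell+\cdots$, then
$\Omega(f)=\ell^{p-1}d\ell$. The tensor $\sum_ix_i^{p-1}dx_i$ has rank $n$,
and we conclude as before.
\end{proof}

This proves the converse in Theorem~\ref{thm:criterion}. For composite $k$,
take $p\mid k$ and $F=\F_p$. Map $R_n$ to $B$ by $x_i\mapsto1+x_i$ if $m>1$,
and by $x_i\mapsto x_i$ if $m=1$. A homomorphism cannot increase length.
Hence $x_1^k+\cdots+x_n^k$ has length $n$ in $R_n$, and $V(k)=\infty$.

\subsection{A larger obstruction for prime powers}

\begin{proposition}\label{prop:count}
Let $k=p^a$ with $a\ge2$, and put $b=(a-1)(p-1)$. Then
\[
 v_k(R_n)\ge\frac1{n+1}\binom n{b+1}.
\]
\end{proposition}

\begin{proof}
Take $F=\F_p$, $t=p^{a-1}$ and
$\Omega(f)=\omega_{a-1}^{(t)}(f)-\omega_a^{(t)}(f)$. As in the last proof,
$\Omega(f)=0$ if $\bar f(0)\ne0$, and $\Omega(f)=\ell^{t-1}d\ell$ if
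$\bar f=\ell+\cdots$. By Lemma~\ref{lem:diff} the rule
$f^k\mapsto\Omega(f)$ extends to an additive map from $J_k(R_n)$ onto the
span $U$ of the tensors $\ell^{t-1}d\ell$. The elements of length at most
$s$ have at most $(2p^n)^s$ images. Hence $(n+1)v_k(R_n)\ge\dim U$.

For $\ell=\sum c_ix_i$ one has
\[
 \ell^{t-1}=\prod_{j=0}^{a-2}\Bigl(\sum_ic_ix_i^{p^j}\Bigr)^{p-1}.
\]
Divide a set $I$ of $b+1$ indices into one index $i_0$ and blocks
$I_0,\ldots,I_{a-2}$ of size $p-1$. By uniqueness of base-$p$ expansions, the
coefficient of $\bigl(\prod_j\prod_{i\in I_j}x_i^{p^j}\bigr)dx_{i_0}$ in
$\ell^{t-1}d\ell$ is $((p-1)!)^{a-1}\prod_{i\in I}c_i$. As $I$ varies these
functions on $\F_p^n$ are linearly independent. Thus
$\dim U\ge\binom n{b+1}$.
\end{proof}

\section{Sums of Teichm\"uller vectors}\label{sec:witt}

\subsection{Reduction to one prime}

The finite-difference identity
\[
 \sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}j(T+j)^k=k!\,T+\frac{k!\,(k-1)}2
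\]
shows that every element of $k!R$ has length at most $(k+1)v_k(\Z)$, on
writing each integer coefficient as a signed sum of powers. In a finite
product of rings, an element whose components have length at most $s$ has
length at most $2s$. One uses $s$ positive and $s$ negative terms, padded
with zeros. Therefore
\begin{equation}\label{eq:reduce}
 v_k(R)\le(k+1)v_k(\Z)+2\max_{p^c\Vert k!}v_k(R/p^cR).
\end{equation}

Fix a prime $p\le k$, and let $S$ be a ring in which $p$ is nilpotent. Write
$W(S)$ for the ring of $p$-typical Witt vectors $z=(z_0,\ldots,z_a)$ of
length $a+1$; see \cite{Haz}. The ghost components
\[
 w_j(z)=\sum_{i=0}^jp^iz_i^{p^{j-i}}\qquad(0\le j\le a)
\]
are ring homomorphisms. The Teichm\"uller map $[y]=(y,0,\ldots,0)$ is
multiplicative, and $\mathsf V^j(y)$ denotes the vector whose only nonzero
coordinate is $z_j=y$. Among vectors whose first $j$ coordinates vanish, the
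coordinate $z_j$ is additive. For an ideal $\fa$ let $W(\fa)$ be the kernel
of $W(S)\to W(S/\fa)$. Clearing the coordinates one at a time shows that
\begin{equation}\label{eq:sumideal}
 W(\fa_1+\fa_2)=W(\fa_1)+W(\fa_2).
\end{equation}

Let $G(S)$ be the additive group generated by the vectors $[y^m]$. We
measure length in $G(S)$ by signed sums of these generators, and write
$\lambda(S)$ for its supremum. Since $w_a([y^m])=y^k$, we have
\begin{equation}\label{eq:ghost}
 v_k(S)\le\lambda(S).
\end{equation}
The number $\lambda$ does not increase on passing to a quotient. On a finite
product it is at most twice its maximum on the factors.

\subsection{Lifting from a finite field}

\begin{lemma}\label{lem:chart}
For a finite field $F$ of characteristic $p$ one has $G(F)=W(E)$. Suppose
that $\fn$ is a nil ideal of $S$ and that $S/\fn$ is an algebra over a finite
field $F$ which is not singular. Then every $z\in W(S)$ whose reduction lies
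in $G(F)$ is a sum of at most $2k+a+1$ vectors $[y^m]$.
\end{lemma}

\begin{proof}
The sums of $s$ $m$th powers in $F$ form, apart from zero, a union of cosets
of $(F^\times)^m$. This union grows with $s$ until it fills $E$, so $m$
terms suffice. In characteristic $p$ one has $p^j[y]=\mathsf V^j(y^{p^j})$,
and Frobenius permutes $E$. Clearing the coordinates in order, we see that
$G(F)=W(E)$. Each element is a sum of at most $m(1+p+\cdots+p^a)\le2k$
generators.

Choose $c_0,\ldots,c_a\in F$ such that the matrix $(c_i^{mp^j-1})_{j,i}$ is
invertible, where $0^0=1$. For $m>1$ take $c_0^m,\ldots,c_a^m$ linearly
independent over $\F_p$. Multiplying column $i$ by $c_i$ then gives a Moore
matrix. For $m=1$ take $c_0=0$, whose column is $(1,0,\ldots,0)^t$, and take
$c_1,\ldots,c_a$ linearly independent. Both choices are possible because
$r(F)\ge a+1$.

Lift the $c_i$ to $S$. The coordinates of
\[
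 \Phi(u_0,\ldots,u_a)=\sum_i[(c_i+u_i)^m]-\sum_i[c_i^m]
\]
are polynomials in the $u_i$ without constant term. Their linear part has
matrix $(mc_i^{mp^j-1})$, as one sees by differentiating the ghost components
with the $c_i$ taken as indeterminates over $\Z$. This matrix is invertible
over $S$. By successive approximation, $\Phi$ maps $\fn_0^{a+1}$ onto
$W(\fn_0)$ for every nilpotent ideal $\fn_0$, where $\fn_0^{a+1}$ denotes the
Cartesian power.

Now represent $z-\sum_i[c_i^m]$ modulo $\fn$ by at most $2k$ generators. The
coordinates of the error generate a nilpotent ideal, so the error is a value
of $\Phi$.
\end{proof}

\subsection{Ideals of bounded length}

The next lemma removes the unwanted powers from a binomial expansion by
substitutions. This classical device works for all the Witt coordinates.

\begin{lemma}\label{lem:ideal}
There is a monic $\Delta\in\Z[X]$, depending only on $p$ and $k$, such that
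for every $g\in S$ all the vectors of $W(\Delta(g)S)$ lie in $G(S)$ and have
length $O_k(1)$. It has the form $X^e\Delta_*(X)$ with $e\ge1$ and
$\Delta_*(0)=\pm1$.
\end{lemma}

\begin{proof}
Fix $0\le j\le a$ and put $K=mp^j$. Let $\tau$ be the endomorphism of
$W(\Z[X,T])$ induced by $T\mapsto X^KT$. Set
\begin{equation}\label{eq:separate}
 \Psi_j(X,T)=\prod_{i=2}^{K}\bigl(\tau-[X^m]^i\bigr)\bigl([1+T]^m-1\bigr).
\end{equation}
This is a signed sum of $2^K$ vectors $[y^m]$, and its coordinates are
divisible by $T$.

For $h\le j$, the ghost component $w_h$ of $[1+T]^m-1$ is
$\sum_{l\ge1}\binom{mp^h}lT^l$. On that component the factor with index $i$
multiplies $T^l$ by $X^{Kl}-X^{mp^hi}$. This vanishes at $i=lp^{j-h}\le K$.
The only surviving term therefore has $h=j$ and $l=1$. It follows that the
first $j$ coordinates of $\Psi_j$ vanish and that the next one is
\[
 m\Delta_j(X)T,\qquad\Delta_j(X)=\prod_{i=2}^K(X^K-X^{Ki}).
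\]

Put $D=\pm X\Delta_0\cdots\Delta_a$, with the sign that makes it monic, and
let $\Delta=D^{a+1}$. Suppose that $z\in W(D(g)^{a+1-j}S)$ has its first $j$
coordinates zero. As $m$ is a unit, we can choose $T\in D(g)^{a-j}S$ with
$m\Delta_j(g)T=z_j$. Then $z-\Psi_j(g,T)$ lies in $W(D(g)^{a-j}S)$ and has
its first $j+1$ coordinates zero. After $a+1$ steps nothing remains.
\end{proof}

\section{Rings without singular residue fields}\label{sec:uniform}

\subsection{Three elements exclude a finite field}

The absence of a given finite residue field is expressed by a relation
between finitely many elements. We need their number to be independent of
the ring.

\begin{lemma}\label{lem:three}
Let $q$ be a power of $p$, and let $S$ be an $\F_p$-algebra with no
homomorphism to $\F_q$. There are $g_1,g_2,g_3\in S$ such that the elements
$g_i^q-g_i$ generate the unit ideal.
\end{lemma}

\begin{proof}
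No maximal ideal contains all the elements $x^q-x$. Hence there is a relation
$1=\sum_{i\le n}y_i(x_i^q-x_i)$. Suppose that $n\ge4$. Put
\[
 u=y_1(x_1^q-x_1)+y_2(x_2^q-x_2),\qquad v=u^{q-1},
\]
and consider the $n-1$ elements
\[
 u,\quad vx_1+(1-v)x_3,\quad vx_2+(1-v)x_4,\quad x_5,\ldots,x_n.
\]
Suppose that all of them satisfy $X^q=X$ in some residue field. If $u\ne0$
there, then $v=1$. Hence $x_1$ and $x_2$ satisfy the equation, which gives
$u=0$. If $u=0$, then $x_3,\ldots,x_n$ satisfy the equation, and the original
relation gives $1=0$. Both cases are impossible. The new elements thus admit
a relation of the same kind, and we may continue until $n\le3$.
\end{proof}

\subsection{Enlarging the field of constants}

Again let $p$ be nilpotent in $S$. Given $g_1,\ldots,g_t\in S$, put
$\fa=(\Delta(g_1),\ldots,\Delta(g_t))$. In the reduced $\F_p$-algebra
$S/\sqrt\fa$ the $g_i$ generate a finite subring, since $\Delta$ is monic.
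This subring is a product of finite fields $F_\alpha$. Its idempotents give
\begin{equation}\label{eq:split}
 S/\sqrt\fa=\prod_\alpha S_\alpha,\qquad F_\alpha\subseteq S_\alpha.
\end{equation}
Call a factor \emph{settled} if $|F_\alpha|>k^2$, or if there is a
homomorphism $S_\alpha\to F_\alpha$.

\begin{lemma}\label{lem:settle}
Any finite list of elements of $S$ can be extended by $O(\log\log(3k))$
further elements so that every factor in \eqref{eq:split} is settled.
\end{lemma}

\begin{proof}
In each unsettled factor choose three elements by Lemma~\ref{lem:three},
with $q=|F_\alpha|$. In each settled factor take three zeros. These choices
lift to three elements of $S$, which we add to the list.

The settled factors are unchanged, since $\Delta(0)=0$. In a new factor
arising from an unsettled $S_\alpha$, the three elements cannot all lie in
$F_\alpha$. Its field is therefore a proper extension of $F_\alpha$. After
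$j$ rounds every unsettled factor has a field of at least $2^{2^j}$ elements.
The process ends when this exceeds $k^2$.
\end{proof}

\begin{proposition}\label{prop:uniform}
If $S$ has no singular maximal ideal, then $\lambda(S)\ll_k1$.
\end{proposition}

\begin{proof}
Let $z\in G(S)$, and apply Lemma~\ref{lem:settle} to the list
$z_0,\ldots,z_a$. The image $z_\alpha$ of $z$ in $W(S_\alpha)$ belongs to
$W(F_\alpha)$. We claim that $F_\alpha$ is not singular and that
$z_\alpha\in G(F_\alpha)$.

If $|F_\alpha|>k^2$, the field is not singular and is generated by its $m$th
powers, so $G(F_\alpha)=W(F_\alpha)$. Otherwise there is a homomorphism
$S_\alpha\to F_\alpha$. After composing with an automorphism we may suppose
that it is the identity on $F_\alpha$. Then $F_\alpha$ is a residue field of
$S$, so it is not singular. Moreover $z_\alpha$ is the image of $z$ under the
resulting map $G(S)\to G(F_\alpha)$. This proves the claim.

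Idempotents lift along a nil ideal, so \eqref{eq:split} comes from a
decomposition of $S/\fa$. Apply Lemma~\ref{lem:chart} in each factor. This
expresses $z$ modulo $W(\fa)$ as a sum of $2k+a+1$ generators. By
\eqref{eq:sumideal} and Lemma~\ref{lem:ideal} the error has length $O_k(1)$.
\end{proof}

With \eqref{eq:reduce} and \eqref{eq:ghost}, this completes the proof of
Theorem~\ref{thm:criterion}.

\subsection{Prime exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Composite exponents were treated in Section~\ref{sec:lower}. A prime
exponent has no singular fields, so $V(k)$ is finite by
Theorem~\ref{thm:criterion}.

The quantitative bound uses two results on Waring's problem. Chow and
Dietmann \cite[Theorem~1.1]{CD} proved that every sufficiently large integer
is a sum of $O(k)$ positive $k$th powers. Adding and subtracting one large
power gives $v_k(\Z)\ll k$. Liu and Wooley \cite{LW} proved that, for large
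$k$ and all $q$, every sum of $k$th powers in $\F_q[X]$ is a sum of
$O(k\log k)$ of them.

Let $k$ be a large prime. Since $k\Vert k!$ and Frobenius is additive, the
prime $p=k$ contributes at most one to the maximum in \eqref{eq:reduce}. For
$p<k$ we have $a=0$, and we take $S=R/pR$. Expanding \eqref{eq:separate}
gives
\[
 k\Delta_0(X)T=\sum_{i=0}^{k-1}b_i(X^k)\bigl((1+X^{ki}T)^k-1\bigr),
 \qquad b_i\in\Z[X].
\]
Each $b_i(X^k)$ is a sum of $k$th powers in $\F_p[X]$. The length in
Lemma~\ref{lem:ideal} is therefore $O(k^2\log k)$ in this case. The proof of
Proposition~\ref{prop:uniform} uses that lemma $O(\log\log(3k))$ times.
Finally, every multiple of $p$ in $R/p^cR$ has the form $(1+py)^k-1$, by
Hensel's lemma. The asserted bound follows from \eqref{eq:reduce}.

For cubes the argument can be written out. Let $f\in J_3(R)$ and $S=R/2R$.
The cubes in $\F_4$ lie in $\F_2$, so $S/(f^2+f+1)$ has no homomorphism to
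$\F_4$. By Lemma~\ref{lem:three}, the element $f^2+f+1$ and three elements
$g_i^4+g_i$ generate the unit ideal of $S$. Multiply such a relation by
$f^3+f$ and put $g_0=f$. We obtain $f=f^3+\sum_{i=0}^3(g_i^4+g_i)T_i$ with
$T_i\in S$. With $u=\sum_ig_iT_i$, this becomes
\[
 f=f^3+(u+1)^3+u^3+1+\sum_{i=0}^3\bigl((T_i+g_i^2)^3+T_i^3+g_i^6\bigr)
 \quad\text{in }S.
\]
Modulo $3$ the element $f$ is one cube. It is thus a sum of sixteen cubes
modulo $6$. The identity $6T=(T+1)^3+(T-1)^3-2T^3$ adds four more.
\end{proof}

\section{Growth with the embedding dimension}\label{sec:growth}

\subsection{Isolating the singular maximal ideals}

Let $R$ be Noetherian, $d=d_k(R)$, and $S=R/p^cR$ with $p^c\Vert k!$. The
ring $S$ has only finitely many singular maximal ideals. Indeed, for each
$q\le k^2$ its quotient by all the elements $x^q-x$ is Noetherian of
dimension at most zero. By the Chinese remainder theorem and Nakayama's lemma
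there are $y_1,\ldots,y_d\in S$ such that $p,y_1,\ldots,y_d$ generate
$\fm S_\fm$ for every singular $\fm$.

Put $\fa=(\Delta(y_1),\ldots,\Delta(y_d))$. In $S_\fm$ the element
$\Delta(y_i)$ is a unit multiple of $y_i^e$. Hence $(S/\fa)_\fm$ is a finite
ring, and is a quotient of
\[
 B_d(F)=\cO_F[x_1,\ldots,x_d]/(p^c,x_1^e,\ldots,x_d^e),\qquad F=S/\fm.
\]
In particular each singular $\fm$ is an isolated point of the spectrum of
$S/\fa$. That ring is therefore the product of these finite local rings and
a ring with no singular maximal ideal. Lemma~\ref{lem:ideal} and
Proposition~\ref{prop:uniform} give
\begin{equation}\label{eq:isolate}
 \lambda(S)\ll_k1+d+\max_F\lambda(B_d(F)),
\end{equation}
where $F$ runs over the singular fields of characteristic $p$. For the rest
of the section we fix one such field.

\subsection{A polynomial bound for every exponent}

We use Higman's lemma \cite{Hig}: every set of words over a finite alphabet
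has a finite subset such that each word in the set contains a word of the
subset as a subsequence. Its application to leading monomials is due to
Cohen \cite{Coh}. Our group is not an ideal, so we use substitution in place
of multiplication by a monomial. The terms must be ordered accordingly.

\begin{proposition}\label{prop:poly}
There is $\gamma=\gamma(k)$ such that $\lambda(B_d(F))\ll_k(1+d)^\gamma$.
\end{proposition}

\begin{proof}
Put $M=\max(c+a,e)$ and
$A_d=\cO_F[x_1,\ldots,x_d]/(p^M,x_1^M,\ldots,x_d^M)$. Let
$H_d\subseteq A_d^{a+1}$ be the additive group generated by the vectors
$(f^m,f^{mp},\ldots,f^{mp^a})$. It suffices to bound the lengths in $H_d$.
Indeed, suppose that the ghost components of a Witt vector over the
torsion-free ring $\cO_F[x]/(x_1^M,\ldots,x_d^M)$ are divisible by $p^M$.
Then its coordinate $z_j$ is divisible by $p^{M-j}$, by induction on $j$, and
the vector vanishes over $B_d(F)$. The constant term of an element of $H_d$
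belongs to the fixed finite group $H_0$. We may therefore confine attention
to elements with constant term zero.

\smallskip\noindent\emph{Leading terms.}
Such an element has a unique expansion in terms
$p^u\hat b\,x^\nu\mathbf e_j$. Here $0\le u<M$, $\hat b$ is the Teichm\"uller
representative of $b\in F^\times$, $\nu$ is a nonzero vector with entries in
$[0,M)$, and $\mathbf e_j$ is a coordinate vector. Let $p^{l(\nu)}$ be the
largest power of $p$ dividing all entries of $\nu$. Order the terms
lexicographically by the \emph{key}
\[
 \bigl(u+l(\nu),\ u,\ j,\ |\nu|,\ \nu\bigr),
\]
and call the term with least key the \emph{leading term}. Carries in addition
increase the key. Thus the difference of two elements with the same leading
term involves only larger keys.

\smallskip\noindent\emph{A substitution.}
Let $g\in H_d$ have leading term $p^u\hat b\,x^\nu\mathbf e_j$. Write
$l=l(\nu)$ and choose $i$ with $p^l\Vert\nu_i$. For $Z\in A_d$ with constant
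term zero, let $g\langle Z\rangle$ be the result of replacing $x_i$ by
$x_i(1+Z)$. This substitution is an endomorphism of $A_d$, so it preserves
$H_d$ and does not increase length.

Choose an integer $\beta$ with $\beta\nu_i/p^l\equiv1\pmod p$. Let
$\zeta\ne0$ be an exponent vector such that $\mu=\nu+p^l\zeta$ has entries
below $M$ and $l(\mu)=l$. We claim that, for every $Z$,
\begin{equation}\label{eq:lead}
 g\langle Z+\beta x^\zeta\rangle-g\langle Z\rangle
 \quad\text{has leading term}\quad p^u\hat b\,x^\mu\mathbf e_j.
\end{equation}

To see this, consider a term $p^{u'}\hat b'x^{\nu'}\mathbf e_{j'}$ of $g$,
and put $l'=l(\nu')$. Its contribution is $p^{u'}\hat b'\mathbf e_{j'}$ times
a difference of two $p^{l'}$th powers. In a $p^{l'}$th power the coefficient
of $x^\kappa$ has valuation at least $l'-l(\kappa)$, as follows on applying
the operators $x_h\,\partial/\partial x_h$. Every resulting key thus has
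first entry at least $u'+l'$, second entry at least $u'$, and third entry
$j'$. This disposes of all terms with $(u',l',j')\ne(u,l,j)$.

For each remaining term the contribution, modulo $p^{u+1}$, is
\[
 p^u\hat b'x^{\nu'+p^l\zeta}
 \Bigl(\beta\nu_i'/p^l+\text{terms of positive degree}\Bigr)\mathbf e_j.
\]
The order on $(|\nu'|,\nu')$ is preserved by adding $p^l\zeta$. The least key
therefore occurs only for $\nu'=\nu$, and \eqref{eq:lead} follows.

\smallskip\noindent\emph{Finitely many patterns.}
Give a leading term the type $(u,l(\nu),j,b)$, and associate with it the word
obtained by deleting the zeros from $\nu$. There are finitely many types. For
each type apply Higman's lemma to the words which occur as $d$ varies. For
each selected word choose an element having that word and type, and set all
variables outside its leading monomial equal to zero. We obtain a finite list
of elements, depending only on $k$ and $F$. Let $\gamma$ bound the number of
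variables in any one of them.

Let $\mathcal L$ consist of the images of these elements in $H_d$ under all
increasing renamings of the variables. Such a renaming carries the leading
term to the leading term. The set $\mathcal L$ has $O_k((1+d)^\gamma)$
members, each of length $O_k(1)$. We approximate a given target by sums
\begin{equation}\label{eq:approx}
 \sum_{g\in\mathcal L}\bigl(n_gg+g\langle Z_g\rangle-g\bigr),
\end{equation}
starting with $n_g=0$ and $Z_g=0$.

Suppose that the error has leading monomial $x^\mu$. Some $g\in\mathcal L$
has a leading term of the same type, with exponent $\nu$ obtained from $\mu$
by replacing some entries by zero. Thus $\mu=\nu+p^l\zeta$, where
$l=l(\mu)=l(\nu)$. If $\zeta=0$, increase $n_g$ by one. Otherwise add
$\beta x^\zeta$ to $Z_g$. By \eqref{eq:lead}, in either case the leading term
of the error is removed and only larger keys remain. There are finitely many
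keys, so the error eventually vanishes. On reducing the $n_g$ modulo $p^M$,
we see that \eqref{eq:approx} has length $O_k(|\mathcal L|)$.
\end{proof}

\subsection{Squarefree exponents and squares of primes}

For these exponents only the last Witt coordinate causes difficulty, and it
can be reached by an explicit identity.

\begin{proposition}\label{prop:exact}
Put $h=2$ if $a=1$, and $h=p$ if $k=p^2$. In either case
$\lambda(B_d(F))\ll_k(1+d)^{h-1}$.
\end{proposition}

\begin{proof}
Write $B=B_d(F)$, and let $\fm=(p,x_1,\ldots,x_d)$ be its maximal ideal. We
first construct $\Theta\in\Z_p[[u,z]]$ with
\begin{equation}\label{eq:theta}
 \Theta(u,z)\equiv u^{h-1}z\pmod{(p,u,z)^{h+1}},
\end{equation}
such that $\mathsf V^a(\Theta(u,z))$ has length $O_k(1)$ for all $u,z\in\fm$.
Write the first three coordinates of $[u+z]-[u]-[z]$ as
$(0,C_1(u,z),C_2(u,z))$. The ghost components show that
\[
 C_1(u,z)=\frac{(u+z)^p-u^p-z^p}p,
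\]
that $C_2$ is homogeneous of degree $p^2$, and that both $C_1(1,t)$ and
$C_2(1,t)$ are congruent to $t$ modulo $t^2$.

Let $a=1$. Every element of $1+\fm$ is an $m$th power, and
\[
 ([1+uz]-1)-([1+u]-1)([1+z]-1)=\mathsf V^1(\Theta(u,z)),
\]
where
\[
 \Theta=C_1(1,uz)-u^pC_1(1,z)-z^pC_1(1,u)-pC_1(1,u)C_1(1,z).
\]
This satisfies \eqref{eq:theta}.

Let $k=p^2$. Define the power series $t=t(u,z)$ without constant term by
$C_1(1,t)=C_1(u,z)$. Then
\[
 ([u+z]-[u]-[z])-([1+t]-1-[t])=\mathsf V^2(\Theta_0(u,z)),
\]
where $\Theta_0=C_2(u,z)-C_2(1,t)$. This agrees with $-C_1(u,z)$ below degree
$2p$. Put $\Theta(u,z)=\sum_{j=1}^{p-1}j^{p-2}\Theta_0(u,jz)$. Modulo $p$,
the sum $\sum_jj^{p-2+i}$ is $-1$ for $i=1$ and $0$ for $2\le i\le p-1$.
Hence \eqref{eq:theta} holds again.

Since $(h-1)!$ is a unit, the powers $u^{h-1}$ with $u\in\fm$ generate
$\fm^{h-1}$, by polarization. Choose a minimal generating subset
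$u_1^{h-1},\ldots,u_N^{h-1}$, so that $N\ll_k(1+d)^{h-1}$. For $z\in\fm$ and
$\delta\in\fm^j$ with $j\ge1$, the congruence \eqref{eq:theta} gives
\[
 \Theta(u_i,z+\delta)-\Theta(u_i,z)\equiv u_i^{h-1}\delta\pmod{\fm^{h+j}}.
\]
By successive approximation every element of $\fm^h$ has the form
$\sum_i\Theta(u_i,z_i)$ with $z_i\in\fm$. The map $\mathsf V^a$ is additive.
Thus $\mathsf V^a(\fm^h)$ lies in $G(B)$, and its elements have length
$O_k(N)$.

Deleting the last coordinate maps $G(B)$ onto the corresponding group for the
exponent $k/p$. The field $F$ is not singular for that exponent. By
Lemma~\ref{lem:chart}, every coset of the kernel $Y$ has a representative of
length at most $w=O_k(1)$. Comparing the representatives of successive
partial sums shows that $Y$ is generated by elements of length at most
$2w+1$.

The group $Y/\mathsf V^a(\fm^h)$ embeds in $B/\fm^h$. It is therefore killed
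by $p^c$ and has composition length $O_k((1+d)^{h-1})$. That many of the
generators suffice to generate it, each being used fewer than $p^c$ times.
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The upper bounds follow from \eqref{eq:reduce}, \eqref{eq:ghost} and
\eqref{eq:isolate}, together with Propositions~\ref{prop:poly}
and~\ref{prop:exact}. For composite $k$ one has $d_k(R_n)=n$. The lower
bounds are given by Theorem~\ref{thm:main} and
Proposition~\ref{prop:count}.
\end{proof}

\end{document}
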